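\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\area}{area}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textit{#1.}\enspace}

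\title[Local limit laws for inner functions]{Fourier decay and local limit laws for inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear combinations of the iterates of a non-rotational inner function fixing the origin satisfy the central limit theorem and, by a recent work [arXiv:2607.20164], the law of the iterated logarithm. In this paper, we describe these sums far below the scale of their standard deviation. We prove that, for bounded coefficients, their characteristic function is exponentially small in the variance, uniformly over all frequencies bounded away from zero. This is an estimate of Dolgopyat type, but it requires no regularity of the inner function, whose boundary map may be continuum-to-one. We deduce a local limit theorem down to exponentially small scales, a sharp test for how closely the partial sums approach a given point, and the existence of smooth densities for slowly convergent series. We also obtain the optimal Berry--Esseen bound, which answers a question of Chen, Fu, Lin and Qiu.
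\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The classical limit theorems of probability are of two kinds. Let $(\xi_n)_{n\ge0}$ be independent random variables, uniformly distributed on the unit circle, and let $\Sigma_N=\xi_0+\dots+\xi_{N-1}$. The \emph{global} theorems measure the size of $\Sigma_N$. The central limit theorem (CLT) and the law of the iterated logarithm (LIL) say that $\Sigma_N/\sqrt N$ is asymptotically Gaussian and that
\[
 \limsup_{N\to\infty}\frac{|\Sigma_N|}{\sqrt{N\log\log N}}=1\qquad\text{almost surely}.
\]
The \emph{local} theorems locate $\Sigma_N$. For a fixed disc $\Omega$, the local limit theorem (LLT) gives
\[
 \mathbb P(\Sigma_N\in\Omega)\sim\frac{\area(\Omega)}{\pi N},
\]
and one deduces that the sequence $(\Sigma_N)$ is almost surely dense in the plane. The global theorems cannot tell $\Sigma_N$ from a walk on a lattice. The local ones can, and they need more information. For independent variables this information is supplied by the Bessel function $J_0$, through the estimate
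\begin{equation}\label{eq:iid}
 \Bigl|\E\exp\Bigl(i\Ree\sum_n b_n\xi_n\Bigr)\Bigr|=\prod_n\bigl|J_0(|b_n|)\bigr|
 \le\exp\Bigl(-c\sum_n\min\{|b_n|^2,1\}\Bigr).
\end{equation}
The CLT concerns small $b_n$ only. The local theorems use that \eqref{eq:iid} persists when the $b_n$ are large.

In analysis, the standard model of near independence is a lacunary series such as $\sum b_nz^{2^n}$. Its global theory goes back to Salem and Zygmund~\cite{SZ47} and Weiss~\cite{Weiss}. Its local theory includes the Peano curves of Salem--Zygmund~\cite{SZ45} and Kahane--Weiss--Weiss~\cite{KWW}, the recurrence theorems of Hawkes~\cite{Hawkes} and Anderson--Pitt~\cite{AP}, and the local estimates of Delbaen--Hovhannisyan~\cite{DeH}.

The functions $z^{2^n}$ are the iterates of the inner function $z^2$, and one may ask how much of this picture survives for the iterates of an arbitrary inner function fixing the origin. On the global side much is now known. Nicolau and Soler i Gibert proved the CLT~\cite{NS1,NS2}, Nicolau characterized almost everywhere convergence~\cite{Nicolau}, and Kumar and Tripathi proved the LIL and found its cluster set~\cite{KT}. Ivrii--Urba\'nski~\cite{IU} and Aaronson--Nadkarni~\cite{AN} treated Birkhoff sums of a fixed observable by spectral methods. On the local side much less is known. The best Berry--Esseen rate is $N^{-1/4+\eps}$, due to Chen, Fu, Lin and Qiu~\cite{CFLQ}, who asked for the optimal one. The Peano curve theorem of Donaire and Nicolau~\cite{DN} is for finite Blaschke products.

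The martingale method of~\cite{CFLQ,KT} does not distinguish lattice from non-lattice behaviour. In dynamics, the usual substitute for \eqref{eq:iid} at large frequencies is Dolgopyat's estimate~\cite{Dolgopyat}, see also~\cite{BV}. It is proved by comparing phases along smooth inverse branches of the map. A general inner function has no such branches on the circle: its boundary map can be discontinuous everywhere and continuum-to-one (see~\cite[Section~2]{AN}). The purpose of this paper is to prove an analogue of \eqref{eq:iid} for every inner function fixing the origin, other than a rotation, and to derive the local theory from it.

\section{Setup and main results}
\label{sec:setup}

We write $\D$ for the open unit disc, $\T$ for the unit circle, $m$ for the normalized Lebesgue measure on $\T$, and $dA$ for the area measure on $\C$. A holomorphic map $f:\D\to\D$ is \emph{inner} if its radial limits have modulus one $m$-almost everywhere. These limits define the boundary map $T=T_f:\T\to\T$. \emph{Throughout the paper, $f$ is an inner function with $f(0)=0$ which is not a rotation.} Then $\lambda=f'(0)$ satisfies $|\lambda|<1$. Unless stated otherwise, $c,C>0$ denote constants that depend only on $f$ and may change from line to line.

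Let $X_n=T^n$ be the $n$th iterate, with $X_0(z)=z$. For a complex sequence $b=(b_n)_{n\ge0}$, put
\[
 S_N=S_N^{(b)}=\sum_{n=0}^{N-1}b_nX_n,\qquad
 B_N=\sum_{n=0}^{N-1}|b_n|^2,\qquad
 \sigma_N^2=\|S_N\|_{L^2(m)}^2 .
\]
By~\cite[Theorem~9]{NS1}, see also~\cite[Section~2.2]{CFLQ},
\begin{equation}\label{eq:variance}
 \frac{1-|\lambda|}{1+|\lambda|}\,B_N\le\sigma_N^2\le\frac{1+|\lambda|}{1-|\lambda|}\,B_N .
\end{equation}
In particular, for $b\in\ell^2$ the series $S^{(b)}=\sum_{n\ge0}b_nX_n$ converges in $L^2(m)$. Let $W$ be the Sobolev space of absolutely continuous functions $g$ on $\T$ whose derivative $g'$ with respect to the angle lies in $L^2(m)$, with the norm $\|g\|_W=\max\{\|g\|_2,\|g'\|_2\}$. We study the weighted characteristic function
\[
 \Phi(b;g)=\int_\T g\,\exp\bigl(i\Ree S^{(b)}\bigr)\,dm .
\]

\begin{theorem}[Fourier decay for iterates of inner functions]
\label{thm:main}
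There are constants $\rho\in(1/2,1)$ and $c,C>0$, depending only on $f$, such that for every $b\in\ell^2$ and every $g\in W$,
\[
 |\Phi(b;g)|\le C\|g\|_W\,e^{-c\,\cE(b)},\qquad\text{where}\quad
 \cE(b)=\sum_{n\ge0}\frac{|b_n|^2}{1+\sum_{j=0}^{n}\rho^{\,n-j}|b_j|^2}.
\]
In particular, if $|b_n|\le1$ for all $n$, then for every $N$ and \emph{every} $t\in\C$,
\begin{equation}\label{eq:uniform}
 \Bigl|\int_\T g\,e^{i\Ree(tS_N)}\,dm\Bigr|\le C\|g\|_W\exp\bigl(-c\min\{|t|^2,1\}B_N\bigr).
\end{equation}
\end{theorem}

The $n$th term of $\cE(b)$ is comparable to $\min\{|b_n|^2,1\}$ unless $b_n$ comes shortly after a much larger coefficient. Thus Theorem~\ref{thm:main} is the analogue of \eqref{eq:iid}. We do not know whether $\cE(b)$ can be replaced by $\sum\min\{|b_n|^2,1\}$. Our proof uses compactness, so it gives no explicit value for $c$.

The proof has two parts. When the coefficients are small, we expand the characteristic function using the transfer operator of $T$. At a large coefficient, we show that the twisted transfer operator loses a fixed fraction of the norm within a bounded number of steps. Otherwise we would find approximate solutions of the equations $e^{i\Ree(b_jz)}g_j=g_{j+1}\circ T$. For a finite Blaschke product, these produce a real coboundary, which is impossible. For any other inner function, we replace inverse branches by two facts from function theory: $f$ takes almost every value infinitely often, and composition with $f$ preserves the sign of the frequency. Together they force the indicator function of a half circle to be a function of $T$, and hence force $f$ to be injective.

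We now state the consequences of Theorem~\ref{thm:main}. The first is the LLT. The bound $|b_n|\le1$ is only a normalization of a bounded sequence.

\begin{theorem}[LLT at exponentially small scales]
\label{thm:LLT}
There is $\kappa>0$, depending only on $f$, with the following property. Suppose that $|b_n|\le1$ and $B_N\to\infty$, and let $\Omega\subset\C$ be a bounded Borel set whose boundary has zero area. Then, as $N\to\infty$,
\[
 m\{S_N\in w+r\Omega\}=\frac{r^2}{\pi\sigma_N^2}\Bigl(\area(\Omega)\,e^{-|w|^2/\sigma_N^2}+o(1)\Bigr),
\]
uniformly in $w\in\C$ and $e^{-\kappa B_N}\le r\le1$.
\end{theorem}

The range of $r$ is optimal up to the value of $\kappa$. Indeed, if $f$ is a Blaschke product of degree $d$ and $b_n=1$, then $S_N(\T)$ is a curve of length at most $2\pi d^N$. It therefore misses some disc of radius $cd^{-N}$ centred in $\D$.

The LIL says how far the partial sums travel. The next result says how close they come to a given point.

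\begin{theorem}[Closest approach]
\label{thm:approach}
Suppose that $|b_n|\le1$. Let $0=N_0<N_1<\cdots$ satisfy $\delta\le B_{N_{k+1}}-B_{N_k}\le1/\delta$ for some $\delta>0$ and all $k$. Let $(r_k)_{k\ge1}$ be positive and nonincreasing. Then, for every $w\in\C$,
\[
 m\bigl\{|S_{N_k}-w|\le r_k\text{ for infinitely many }k\bigr\}=
 \begin{cases}0&\text{if }\sum_k r_k^2/k<\infty,\\ 1&\text{if }\sum_k r_k^2/k=\infty.\end{cases}
\]
\end{theorem}

Such a sequence $(N_k)$ exists whenever $B_N\to\infty$, and one can take $N_k=k$ if $\inf|b_n|>0$. This yields the following corollary.

\begin{corollary}
\label{cor:approach}
Let $(b_n)$ be bounded.
\begin{enumerate}
\item[(a)] If $\sum|b_n|^2=\infty$, then $\{S_N(z):N\ge1\}$ is dense in $\C$ for $m$-almost every $z$.
\item[(b)] If $\inf|b_n|>0$, then for every $w\in\C$ and $\eps>0$, almost everywhere,
\begin{align*}
 \liminf_{N\to\infty}\,|S_N-w|\sqrt{\log N\,\log\log N}&=0,\\
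 \lim_{N\to\infty}\,|S_N-w|\sqrt{\log N\,(\log\log N)^{1+\eps}}&=\infty .
\end{align*}
\end{enumerate}
\end{corollary}

Next, we answer the question raised in~\cite{CFLQ}. The bound is the same as for independent summands, and there is no assumption on the coefficients.

\begin{theorem}[Berry--Esseen bound]
\label{thm:BE}
For every complex sequence $b$, every $N$ with $B_N>0$, and every $u\in\T$,
\[
 \sup_{x\in\R}\Bigl|m\Bigl\{\frac{\sqrt2\,\Ree(uS_N)}{\sigma_N}\le x\Bigr\}-\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-y^2/2}\,dy\Bigr|
 \le \frac{C}{B_N^{3/2}}\sum_{n=0}^{N-1}|b_n|^3 .
\]
\end{theorem}

For $b_n=1$, this is $O(N^{-1/2})$, and that order cannot be improved in general. For $f(z)=z^2$, one has $\int(\Ree S_N)^3\,dm=\frac34(N-1)$, so the term of order $N^{-1/2}$ in the Edgeworth expansion of Coelho and Parry~\cite{CP} does not vanish.

Our last result concerns convergent series.

\begin{theorem}[Smooth densities]
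\label{thm:density}
For each integer $k\ge0$, there is $\gamma_k>0$, depending only on $f$ and $k$, with the following property. If $b\in\ell^2$ has infinitely many nonzero terms and
\[
 \limsup_{n\to\infty}\frac{|b_n|^2}{\sum_{j\ge n}|b_j|^2}<\gamma_k,
\]
then the distribution of $S^{(b)}$ under $m$ has a density of class $C^k$ with respect to area. In particular, the essential range of $S^{(b)}$ contains a disc.
\end{theorem}

For example, $\sum n^{-\alpha}X_n$ has a $C^\infty$ density for every $\alpha>1/2$, and the Weierstrass-type series $\sum q^nX_n$ has a $C^k$ density when $|q|<1$ is close to $1$. This is a measure-theoretic form of the Peano curve theorems of~\cite{SZ45,KWW,DN}, valid for all inner functions under consideration. Some smallness condition is needed. For $f(z)=z^2$ and $|q|<2^{-1/2}$, the sum is H\"older continuous with an exponent larger than $1/2$, so its range has zero area.

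We close this section by describing the nearest earlier results and the ideas that we borrow. If $f$ is a finite Blaschke product, then $T$ is an analytic expanding map. In that case, decay of the type \eqref{eq:uniform} for constant coefficients belongs to the theory of~\cite{Dolgopyat,BV}. Dolgopyat and Hafouta proved an LLT at a fixed scale~\cite{DH-LLT}, and a Berry--Esseen bound of order $1/\sigma_N$~\cite{DH-BE}, for real non-stationary sums over expanding maps. For $f(z)=z^p$ and $b_n=1$, recurrence in the plane is due to Anderson and Pitt~\cite{AP}. For general inner functions, the spectral gap of the transfer operator and its perturbations by a fixed observable are studied in~\cite{IU,AN}. The point of Theorem~\ref{thm:main} is that it holds for all these inner functions and all coefficients, uniformly in the frequency. The use of a frequency-dependent norm and of $L^2$ contraction comes from~\cite{Dolgopyat}. Following the local frequency of a function under the transfer operator is an idea from Tsujii~\cite{Tsujii} and Faure~\cite{Faure}. Our use of counting functions is in the spirit of Shapiro~\cite{Shapiro}.

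\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains the facts about the transfer operator and the preimages of $f$ that we need. In Section~\ref{sec:decay}, we treat small and large coefficients separately and then prove Theorem~\ref{thm:main}. The key step is Lemma~\ref{lem:nosolution}. In Section~\ref{sec:local}, we deduce Theorems~\ref{thm:LLT}, \ref{thm:approach}, \ref{thm:BE} and~\ref{thm:density}.

\section{Some preliminaries}
\label{sec:prelim}

\subsection{The transfer operator}
We identify $u\in L^2=L^2(m)$ with its harmonic extension to $\D$, and write $\widehat u(\nu)$ for its Fourier coefficients. Let $H_+$ and $H_-$ be the closed spans in $L^2$ of $z^\nu$ for $\nu>0$ and for $\nu<0$. Since $f(0)=0$, the map $T$ preserves $m$. The isometry $u\mapsto u\circ T$ of $L^2$ preserves $H_+$, $H_-$ and the constants, and the harmonic extension of $u\circ T$ is $u\circ f$.

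The \emph{transfer operator} $\cL$ is the adjoint of this isometry. Equivalently, $(\cL u)\circ T$ is the conditional expectation of $u$ given $T$. The operator $\cL$ is a real contraction of $L^2$. It fixes the constants and preserves integrals, $H_+$ and $H_-$. For $u\in L^2$ and bounded $v$,
\begin{equation}\label{eq:transfer}
 \cL(u\cdot v\circ T)=v\,\cL u,\qquad
 \|u-(\cL u)\circ T\|_2^2=\|u\|_2^2-\|\cL u\|_2^2,\qquad
 \cL z=\overline\lambda z .
\end{equation}
The last identity holds because the coefficient of $z$ in $f(z)^\nu$ is $\lambda$ for $\nu=1$ and is zero for $\nu\geq2$. For $g\in W$, the Cauchy--Schwarz inequality for Fourier coefficients gives
\begin{equation}\label{eq:sobolev}
 \Bigl\|g-\int g\,dm\Bigr\|_2\le\|g'\|_2,\qquad \Bigl\|g-\int g\,dm\Bigr\|_\infty\le2\|g'\|_2 .
\end{equation}

The next lemma is a form of the spectral gap found in~\cite{IU,AN}. We need contraction in a single step, so we include the proof.

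\begin{lemma}\label{lem:gap}
There is $\theta\in(0,1)$ such that $\cL g\in W$ and $\|(\cL g)'\|_2\le\theta\|g'\|_2$ for all $g\in W$.
\end{lemma}
\begin{proof}
For $h\in L^2$ with mean zero, put $\|h\|_-^2=\sum_{\nu\ne0}|\widehat h(\nu)|^2/\nu^2$. If $h\in H_+$, then
\[
 \|h\|_-^2=4\int_0^\infty M(h,s)\,s\,ds,\qquad
 M(h,s)=\int_\T|h(e^{-s}\zeta)|^2\,dm(\zeta)=\sum_{\nu\ge1}|\widehat h(\nu)|^2e^{-2\nu s}.
\]
Put $a=(1-|\lambda|)/4$. The Schwarz--Pick lemma for $f(z)/z$ shows that, for $|z|=e^{-s}$,
\[
 |f(z)|\le|z|\,\frac{|z|+|\lambda|}{1+|\lambda||z|}\le|z|\bigl(1-2a(1-|z|)\bigr)\le e^{-s-a\min\{s,1\}}.
\]
Littlewood's subordination principle now gives $M(h\circ f,s)\le M(h,s+a\min\{s,1\})$. Substituting $x=2\nu s$ in each term, we obtain
\[
 \|h\circ T\|_-^2\le\theta^2\|h\|_-^2,\qquad \theta^2:=\int_0^\infty xe^{-x-a\min\{x,2\}}\,dx<1 .
\]
The same holds on $H_-$ by conjugation, and hence for all $h$ with mean zero. Therefore
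$|\langle\cL g,h\rangle|=|\langle g,h\circ T\rangle|\le\theta\|g'\|_2\|h\|_-$, and the lemma follows by duality.
\end{proof}

\subsection{Inner functions of infinite degree}
In this subsection, we assume that $f$ is not a finite Blaschke product. Frostman's theorem~\cite[Chapter~II]{Garnett} says that $f_w=(f-w)/(1-\overline wf)$ is a Blaschke product for almost every $w\in\D$. It is then an infinite one, so $f$ takes the value $w$ infinitely often. We need a form of this fact that is uniform as $w$ approaches the circle. Put $\tau(z)=\log(1/|z|)$. Preimages are counted with multiplicity.

\begin{lemma}\label{lem:counting}
For every integer $k\ge1$, there are $p>0$ and $r<1$ such that, for almost every $w$ with $r<|w|<1$ and every $s>0$,
\[
 \sum_{f(z)=w}\min\{1,s\tau(z)\}\ge\min\{k,\,ps\tau(w)\}.
\]
\end{lemma}
\begin{proof}
Consider only those $w\ne0$ for which $f_w$ is a Blaschke product, and list its zeros as $z_1,z_2,\dots$ in order of increasing modulus. With the Green function $\Gamma(z,y)=\log|(1-\overline yz)/(z-y)|$, we have
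\begin{equation}\label{eq:green}
 \Gamma(f(z),w)=\sum_j\Gamma(z,z_j),\qquad\text{and in particular}\qquad \tau(w)=\sum_j\tau(z_j).
\end{equation}
We claim that there are $p>0$ and $r<1$ such that $\sum_{j>k}\tau(z_j)\ge p\tau(w)$ whenever $|w|>r$. If not, there is a sequence $w\to\alpha\in\T$ along which $\sum_{j>k}\tau(z_j)=o(\tau(w))$. We may also assume that $\tau(z_j)/\tau(w)\to c_j$ and $z_j\to\zeta_j\in\T$ for $j\le k$. Let $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$. For fixed $z$,
\[
 \Gamma(z,y)/\tau(y)-P(z,y/|y|)\to0\qquad\text{as }|y|\to1 .
\]
Since $|z_j|\ge|w|$ for all $j$, dividing \eqref{eq:green} by $\tau(w)$ gives in the limit
\[
 P(f(z),\alpha)=\sum_{j\le k}c_jP(z,\zeta_j),\qquad z\in\D .
\]
Hence $(\alpha+f)/(\alpha-f)$ is rational. Then $f$ is a rational inner function, that is, a finite Blaschke product. This contradiction proves the claim.

If $s\tau(z_k)\ge1$, the sum in the lemma is at least $k$. Otherwise it is at least $s\sum_{j>k}\tau(z_j)\ge ps\tau(w)$.
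\end{proof}

The next lemma says that composition with $T$ raises frequencies by an unbounded factor.

\begin{lemma}\label{lem:lowfrequency}
\begin{enumerate}
\item[(a)] If $G\in W$ and $G\circ T$ agrees almost everywhere with a function in $W$, then $G$ is constant.
\item[(b)] Consider a sequence of triples $(K,G,H)$ with $K\to\infty$, $G,H\in W$, and
\[
 \|G\|_2,\|H\|_2\le1,\qquad \|H'\|_2=O(K),\qquad \|G\circ T-H\|_2\to0 .
\]
Then $\sum_{|\nu|>\eps K}|\widehat G(\nu)|^2\to0$ for every $\eps>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $|\nabla u|^2=|\partial u|^2+|\overline\partial u|^2$. For measurable $\omega\ge0$, the change of variables $w=f(z)$ gives
\begin{equation}\label{eq:changeofvariables}
 \int_\D|\nabla(G\circ f)|^2\,\omega\,dA=\int_\D|\nabla G(w)|^2\sum_{f(z)=w}\omega(z)\,dA(w).
\end{equation}
Functions in $W$ have a finite Dirichlet integral. With $\omega=1$, the sum on the right is infinite almost everywhere, and (a) follows.

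For (b), define for $s>0$ the quadratic form
\[
 Q_s(u)=\frac1\pi\int_\D|\nabla u|^2\min\{1,s\tau\}\,dA=\frac s2\sum_{\nu}\bigl(1-e^{-2|\nu|/s}\bigr)|\widehat u(\nu)|^2 .
\]
The second expression is obtained in polar coordinates. It shows that $Q_s(u)\le\frac s2\|u\|_2^2$ and $Q_s(u)\le\|u\|_2\|u'\|_2$. Fix $k$, take $p$ and $r$ from Lemma~\ref{lem:counting}, and put $s=kK/p$. By \eqref{eq:changeofvariables} and that lemma,
\[
 Q_s(G\circ T)\ge\frac k\pi\int_{|w|>r}|\nabla G|^2\min\{1,K\tau\}\,dA\ge k\bigl(Q_K(G)-C_r\bigr),
\]
where $C_r$ depends only on $r$. On the other hand,
\[
 Q_s(G\circ T)\le2Q_s(H)+2Q_s(G\circ T-H)\le2\|H'\|_2+o(K).
\]
Hence $\limsup Q_K(G)/K\le\frac2k\limsup\|H'\|_2/K$. Since $k$ is arbitrary, $Q_K(G)=o(K)$. Finally, $Q_K(G)\ge\frac K2(1-e^{-2\eps})\sum_{|\nu|>\eps K}|\widehat G(\nu)|^2$.
\end{proof}

\section{Fourier decay for iterates of inner functions}
\label{sec:decay}

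In this section, we prove Theorem~\ref{thm:main}. Given a sequence $b$ and $g\in W$, define
\begin{equation}\label{eq:recursion}
 \phi_n(z)=\Ree(b_nz),\qquad g_0=g,\qquad g_{n+1}=\cL(e^{i\phi_n}g_n).
\end{equation}
By induction, $\int g_Nv\,dm=\int g\,e^{i\Ree S_N}\,(v\circ T^N)\,dm$ for every bounded $v$. In particular,
\begin{equation}\label{eq:charfn}
 \int_\T g\,e^{i\Ree S_N}\,dm=\int_\T g_N\,dm .
\end{equation}
Since $|\phi_n'|\le|b_n|$, Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:LY}
 \|g_{n+1}\|_2\le\|g_n\|_2,\qquad \|g_{n+1}'\|_2\le\theta\bigl(\|g_n'\|_2+|b_n|\,\|g_n\|_2\bigr).
\end{equation}

\subsection{Small coefficients}
The following is a non-stationary version of the usual perturbation argument for transfer operators~\cite{GH}. We write $\|b\|_p$ for the $\ell^p$ norm.

\begin{proposition}\label{prop:small}
There is $\eps_0\in(0,1)$ such that the following statements hold whenever $b_n=0$ for $n\ge N$ and $|b_n|\le\eps_0$ for all $n$.
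\begin{enumerate}
\item[(a)] $\|g_N\|_W\le Ce^{-cB_N}\|g\|_W$.
\item[(b)] If also $\|b\|_3\le\eps_0$, then
\[
 \Phi(b;1)=e^{-\sigma_N^2/4}\bigl(1+O(\|b\|_3^3)\bigr),\qquad
 \Phi(b;g)=e^{-\sigma_N^2/4}\Bigl(\int g\,dm+O(\|g\|_W\|b\|_3)\Bigr).
\]
\end{enumerate}
The implied constants depend only on $f$.
\end{proposition}
\begin{proof}
First let $g=1+h_0$, where $\int h_0\,dm=0$ and $\|h_0'\|_2\le1$. We show by induction that
\[
 g_n=\mu_0\cdots\mu_{n-1}(1+h_n),\qquad \int h_n\,dm=0,\qquad \delta_n:=\|h_n'\|_2\le1,
\]
where $\mu_n=\int e^{i\phi_n}(1+h_n)\,dm$. Suppose that this holds for $n$. By Taylor's formula and \eqref{eq:sobolev}, $\mu_n=1+O(|b_n|(|b_n|+\delta_n))$. For small $\eps_0$, we therefore have $|\mu_n-1|\le1/2$, and a second order expansion gives
\begin{equation}\label{eq:logmu}
 \log\mu_n=-\frac12\int\phi_n^2\,dm+i\int\phi_nh_n\,dm+O\bigl(|b_n|^2(|b_n|+\delta_n)\bigr).
\end{equation}
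Define $h_{n+1}$ by $1+h_{n+1}=\mu_n^{-1}\cL(e^{i\phi_n}(1+h_n))$. The function
\[
 e^{i\phi_n}(1+h_n)-(1+h_n+i\phi_n)=(e^{i\phi_n}-1-i\phi_n)+(e^{i\phi_n}-1)h_n
\]
has a derivative of $L^2$ norm $O(|b_n|(|b_n|+\delta_n))$. Hence
\begin{equation}\label{eq:hn}
 h_{n+1}=\cL(h_n+i\phi_n)+e_n,\qquad \int e_n\,dm=0,\qquad \|e_n'\|_2\le C|b_n|(|b_n|+\delta_n).
\end{equation}
It follows that $\delta_{n+1}\le\theta\delta_n+C|b_n|$, which is at most $1$ for small $\eps_0$. This completes the induction. By Young's inequality, it also shows that $\|(\delta_n)\|_3\le C(\delta_0+\|b\|_3)$.

Iterating \eqref{eq:hn}, we obtain
\[
 h_n=i\sum_{j<n}\cL^{n-j}\phi_j+\cL^nh_0+\sum_{j<n}\cL^{n-1-j}e_j .
\]
We insert this in \eqref{eq:logmu} and sum over $n<N$. Since $\int S_N^2\,dm=0$, the main terms add up to
\[
 -\frac12\sum_n\int\phi_n^2\,dm-\sum_{j<n}\int\phi_n\,\cL^{n-j}\phi_j\,dm=-\frac12\int(\Ree S_N)^2\,dm=-\frac{\sigma_N^2}4 .
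\]
By Lemma~\ref{lem:gap}, the other terms are bounded by a constant times
\[
 \sum_n|b_n|^2(|b_n|+\delta_n)+\delta_0\sum_n\theta^n|b_n|+\sum_{j<n}\theta^{n-j}|b_n||b_j|(|b_j|+\delta_j).
\]
By the inequalities of H\"older and Young, this is $O(\|b\|_3^3+\delta_0\|b\|_3^2+\delta_0\|b\|_3)$. Using $x^2\le x^3+x$ and $\delta_0\le1$, we conclude that
\begin{equation}\label{eq:product}
 \int g_N\,dm=\mu_0\cdots\mu_{N-1}=\exp\Bigl(-\frac{\sigma_N^2}4+O\bigl(\|b\|_3^3+\delta_0\|b\|_3\bigr)\Bigr).
\end{equation}
This proves (b) for such $g$. Moreover, $\|b\|_3\le1+\|b\|_3^3$ and $\|b\|_3^3\le\eps_0B_N$. After decreasing $\eps_0$, \eqref{eq:variance} and \eqref{eq:product} give $\|g_N\|_W\le2|\mu_0\cdots\mu_{N-1}|\le Ce^{-cB_N}$.

Every $g\in W$ is a linear combination of $1$ and one function $1+h_0$ as above, with coefficients of modulus at most $2\|g\|_W$. The general case follows by linearity.
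\end{proof}

\subsection{Large coefficients}
We now fix the constants
\[
 \vartheta=\frac{1+\theta}2,\qquad \rho=\frac{1+\vartheta}2,\qquad
 \Lambda=\max\Bigl\{\frac1{\eps_0},\frac2{1-\theta}\Bigr\}.
\]
Thus $\max\{\theta,1/2\}<\vartheta<\rho<1$. In the next lemma, all the data depend on a parameter $\ell\to\infty$, which we suppress from the notation. Limits are taken as $\ell\to\infty$, with the index $j$ fixed.

\begin{lemma}[No approximate solutions]
\label{lem:nosolution}
There is no sequence of numbers $K\ge1$, numbers $b_j\in\C$ and functions $g_j\in W$, defined for $|j|\le\ell$, such that with $\phi_j=\Ree(b_jz)$,
\begin{enumerate}
\item[(i)] $\|g_j\|_2\le1$, $\|g_j\|_2\to1$ and $\|e^{i\phi_j}g_j-g_{j+1}\circ T\|_2\to0$ for every $j\in\mathbb Z$;
\item[(ii)] $|b_j|\le\rho^jK$ for $j\le0$, and $\|g_j'\|_2\le\rho^{j-1}K$ for $j\le1$;
\item[(iii)] $|b_0|=K/\Lambda$.
\end{enumerate}
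\end{lemma}
\begin{proof}
Suppose that such a sequence exists. We pass to subsequences freely. We may assume that $b_j/K\to\beta_j$ for every $j\le0$, and we put $\varphi_j=\Ree(\beta_jz)$. By (iii), $\beta_0\ne0$.

\proofstep{Step 1. The mass of $g_j$ equidistributes}
We claim that for every $j$ and every continuous $\chi$,
\begin{equation}\label{eq:equidistribution}
 \int\chi\,|g_j|^2\,dm\to\int\chi\,dm .
\end{equation}
It suffices to consider smooth $\chi$. Taking moduli in (i) and iterating, we see that $|g_j|-|g_{j+k}|\circ T^k\to0$ in $L^2$ for each fixed $k$. Therefore
\[
 \int\chi\,|g_j|^2\,dm=\int(\cL^k\chi)\,|g_{j+k}|^2\,dm+o(1).
\]
By Lemma~\ref{lem:gap} and \eqref{eq:sobolev}, $\cL^k\chi$ is uniformly within $2\theta^k\|\chi'\|_2$ of $\int\chi\,dm$. Since $k$ is arbitrary, \eqref{eq:equidistribution} follows.

\proofstep{Step 2. Finite Blaschke products}
Suppose that $f$ is a Blaschke product of finite degree $d\ge2$. Then $T$ is a smooth covering of $\T$ of degree $d$, and its derivative in the angle is $|f'|$. For $j\le1$, put
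\[
 p_j=K^{-1}\Imm(\overline{g_j}\,g_j').
\]
For continuous $\chi$, the Cauchy--Schwarz inequality, (ii) and \eqref{eq:equidistribution} give
\[
 \Bigl|\int\chi\,p_j\,dm\Bigr|\le\rho^{j-1}\Bigl(\int|\chi|^2|g_j|^2\,dm\Bigr)^{1/2}\to\rho^{j-1}\|\chi\|_2 .
\]
We may thus assume that the measures $p_j\,dm$ converge weakly to $\xi_j\,dm$, where $\xi_j$ is real and $\|\xi_j\|_2\le\rho^{j-1}$.

Fix $j\le0$, and put $u=e^{i\phi_j}g_j$ and $v=g_{j+1}\circ T$. Then $\|u'\|_2+\|v'\|_2=O(K)$ and $\|u-v\|_2\to0$. For smooth real $\chi$, integration by parts yields
\[
 \int\chi\,(\overline uu'-\overline vv')\,dm=\int\chi\,(\overline u-\overline v)u'\,dm-\int(\chi\overline v)'(u-v)\,dm=o(K).
\]
We take imaginary parts and divide by $K$. Since
\[
 K^{-1}\Imm(\overline uu')=p_j+K^{-1}\phi_j'|g_j|^2,\qquad K^{-1}\Imm(\overline vv')=|f'|\,(p_{j+1}\circ T),
\]
and since $\cL(\chi|f'|)$ is continuous, we obtain in the limit
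\begin{equation}\label{eq:momentum}
 \xi_j+\varphi_j'=|f'|\,(\xi_{j+1}\circ T),\qquad j\le0 .
\end{equation}
Integrating gives $\int\xi_j\,dm=d\int\xi_{j+1}\,dm$. Hence $|\int\xi_j\,dm|\le d^{-k}\rho^{j-k-1}$ for all $k\ge0$. As $d\rho>1$, every $\xi_j$ has mean zero. Let $\psi_j\in W$ be its primitive with mean zero. Then \eqref{eq:momentum} becomes
\begin{equation}\label{eq:coboundary}
 \psi_j+\varphi_j=\psi_{j+1}\circ T,\qquad\text{and so}\qquad \psi_{j+1}=\cL(\psi_j+\varphi_j),\qquad j\le0 .
\end{equation}

Let $\mathcal H=\{\Ree(\beta z):\beta\in\C\}$. By \eqref{eq:transfer}, $\cL$ preserves $\mathcal H$ and multiplies $L^2$ norms on $\mathcal H$ by $|\lambda|$. By \eqref{eq:coboundary}, $\psi_j-\cL^k\psi_{j-k}\in\mathcal H$, while $\|\cL^k\psi_{j-k}\|_2\le\theta^k\rho^{j-k-1}\to0$ as $k\to\infty$. Hence $\psi_j\in\mathcal H$. The two identities in \eqref{eq:coboundary} now give
\[
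 \|\psi_{j+1}\|_2=|\lambda|\,\|\psi_j+\varphi_j\|_2=|\lambda|\,\|\psi_{j+1}\|_2,\qquad j\le0 .
\]
Thus $\psi_0=\psi_1=0$, and then $\varphi_0=0$. This contradicts $\beta_0\ne0$.

\proofstep{Step 3. Infinite degree and bounded $K$}
From now on, $f$ is not a finite Blaschke product. Suppose that $K$ is bounded along a subsequence. Bounded sets in $W$ are relatively compact in $C(\T)$. We may thus assume that $b_{-1},b_0$ converge and that $g_{-1},g_0,g_1$ converge uniformly to elements of $W$. We keep the same letters for the limits. They satisfy $\|g_j\|_2=1$, $b_0\ne0$, and
\[
 g_0\circ T=e^{i\phi_{-1}}g_{-1},\qquad g_1\circ T=e^{i\phi_0}g_0 .
\]
By Lemma~\ref{lem:lowfrequency}(a), $g_0$ and $g_1$ are nonzero constants. Then $e^{i\phi_0}$ is constant, which contradicts $b_0\ne0$.

\proofstep{Step 4. Infinite degree and $K\to\infty$}
Lemma~\ref{lem:lowfrequency}(b), with $G=g_0$ and $H=e^{i\phi_{-1}}g_{-1}$, shows that
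\begin{equation}\label{eq:g0low}
 \sum_{|\nu|>\eps K}|\widehat g_0(\nu)|^2\to0\qquad\text{for every }\eps>0 .
\end{equation}
Put $u=e^{i\phi_0}g_0$. Let $I_\pm=\{\pm\varphi_0'>0\}$, which are two opposite open half circles. Let $\chi_\pm$ be smooth real functions with compact support in $I_\pm$. We claim that
\begin{equation}\label{eq:sign}
 \operatorname{dist}_{L^2}(\chi_+u,H_+)\to0,\qquad \operatorname{dist}_{L^2}(\chi_-u,H_-)\to0 .
\end{equation}
By symmetry, we only treat $\chi_+$. Choose $\eps>0$ such that $\phi_0'\ge2\eps K$ on the support of $\chi_+$ for large $\ell$. For $\nu\le\eps K$, the phase $\phi_0(e^{ix})-\nu x$ has a derivative at least $\min\{\eps/2,1/2\}(K+|\nu|)/(1+\eps)$ on this support, and its higher derivatives are $O(K)$. Two integrations by parts show that the $\nu$th Fourier coefficient of $\chi_+e^{i\phi_0}$ is $O((K+|\nu|)^{-2})$. Summing over $\nu\le\eps K$, we see that $\chi_+e^{i\phi_0}$ is uniformly within $O(1/K)$ of a bounded function with spectrum in $(\eps K,\infty)$. By \eqref{eq:g0low}, $g_0$ is within $o(1)$ in $L^2$ of a function with spectrum in $[-\eps K,\eps K]$. The product of these two functions lies in $H_+$. This proves \eqref{eq:sign}.

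The operator $\cL$ preserves the orthogonal spaces $H_+$ and $H_-$. Hence \eqref{eq:sign} implies that $\langle\cL(\chi_+u),\cL(\chi_-u)\rangle\to0$. By (i) and \eqref{eq:transfer}, $\cL(\chi_\pm u)-g_1\cL\chi_\pm\to0$ in $L^2$. The functions $\cL\chi_\pm$ are continuous, so \eqref{eq:equidistribution} gives
\[
 \int\cL\chi_+\,\cL\chi_-\,dm=\lim\int\cL\chi_+\,\cL\chi_-\,|g_1|^2\,dm=0 .
\]
Now let $\chi_\pm$ tend to $\mathbf 1_{I_\pm}$ in $L^2$, and put $v=\cL\mathbf 1_{I_+}$. We obtain
\[
 0=\int v(1-v)\,dm=\|\mathbf 1_{I_+}\|_2^2-\|\cL\mathbf 1_{I_+}\|_2^2 .
\]
By \eqref{eq:transfer}, this means that $\mathbf 1_{I_+}=v\circ T$. We project both sides onto $H_+$ and extend to the disc. If $v_+$ is the projection of $v$, then for some $\zeta\in\T$,
\[
 \frac1{2\pi i}\log\frac{1+\zeta z}{1-\zeta z}=v_+(f(z)),\qquad z\in\D .
\]
The left side is injective, and so $f$ is injective. This is absurd, since $f$ takes almost every value infinitely often.
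\end{proof}

We return to the recursion \eqref{eq:recursion}. We measure $g_n$ in a norm adapted to the largest frequency that the preceding coefficients can have created. Put
\[
 K_n=\max\Bigl\{1,\ \Lambda\max_{0\le j\le n}\rho^{\,n-j}|b_j|\Bigr\},\qquad
 \cN_n=\max\Bigl\{\|g_n\|_2,\ \frac{\|g_n'\|_2}{K_n}\Bigr\}.
\]
Then $K_{n+1}=\max\{1,\rho K_n,\Lambda|b_{n+1}|\}$. By \eqref{eq:LY} and the choice of $\Lambda$,
\begin{equation}\label{eq:monotone}
 \|g_{n+1}'\|_2\le\vartheta K_n\cN_n,\qquad
 \cN_{n+1}\le\max\Bigl\{\|g_{n+1}\|_2,\ \frac\vartheta\rho\,\cN_n\Bigr\}\le\cN_n .
\end{equation}
We call $n$ a \emph{record} if $K_n=\Lambda|b_n|$.

\begin{proposition}[Contraction at a record]
\label{prop:record}
There are an integer $\ell\ge1$ and $\eta\in(0,1)$, depending only on $f$, such that for all $b$, all $g\in W$ and every record $n\ge\ell$,
\[
 \cN_{n+\ell}\le(1-\eta)\,\cN_{n-\ell}.
\]
\end{proposition}
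\begin{proof}
Otherwise, for each $\ell\ge2$ there is a counterexample with $\eta=1/\ell$. Multiply $g$ by a constant and shift the indices so that the record is at $0$, $\cN_{-\ell}=1$ and $\cN_\ell>1-1/\ell$. For large $\ell$, we have $1-1/\ell\ge\vartheta/\rho$, and \eqref{eq:monotone} forces $\|g_\ell\|_2>1-1/\ell$. Hence $1-1/\ell<\|g_j\|_2\le1$ for $|j|\le\ell$. By \eqref{eq:transfer},
\[
 \|e^{i\phi_j}g_j-g_{j+1}\circ T\|_2^2=\|g_j\|_2^2-\|g_{j+1}\|_2^2\le2/\ell,\qquad -\ell\le j<\ell .
\]
Put $K=K_0=\Lambda|b_0|$. For $-\ell\le j\le0$, both $|b_j|$ and $\|g_j'\|_2$ are at most $K_j\le\rho^jK$. Also $\|g_1'\|_2\le K$ by \eqref{eq:monotone}. These data satisfy (i)--(iii) of Lemma~\ref{lem:nosolution}, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Truncating $b$ and passing to the limit, we may assume that $b$ is finitely supported. Let $\cR$ be the finite set of records, and let $\cZ=\{n:K_n=1\}$. Choose $N$ beyond the support of $b$ and beyond $j+\ell$ for every $j\in\cR$. By \eqref{eq:charfn}, $|\Phi(b;g)|\le\cN_N$. Also $\cN_0\le\|g\|_W$.

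We first bound $\cE(b)$. If $n\notin\cZ$, then $K_n=\Lambda\rho^{n-j}|b_j|$ for some $j\le n$. Since $K_n\ge\rho^{n-j}K_j$, this $j$ is a record. Moreover, $|b_n|\le\rho^{n-j}|b_j|$, so the $n$th term of $\cE(b)$ is at most $\rho^{n-j}$. Consequently,
\begin{equation}\label{eq:Ebound}
 \cE(b)\le\frac{\#\cR}{1-\rho}+\sum_{n\in\cZ}|b_n|^2 .
\end{equation}

Next, we estimate $\cN_N$ in two ways, using each time that $\cN_n$ is nonincreasing. At least $\#\cR-\ell$ records satisfy $n\geq\ell$. Applying Proposition~\ref{prop:record} at every $2\ell$th one of them gives
\begin{equation}\label{eq:first}
 \cN_N\le(1-\eta)^{(\#\cR-\ell)/(2\ell)}\,\cN_0 .
\end{equation}
If $n\in\cZ$ and $n+1\notin\cZ$, then $n+1$ is a record. Thus $\cZ\cap[0,N)$ is a union of at most $\#\cR+1$ intervals. On such an interval $[j,j')$, we have $|b_n|\le1/\Lambda\le\eps_0$ and $\cN_j=\|g_j\|_W$. Proposition~\ref{prop:small}(a), started at time $j$, gives
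\[
 \cN_{j'}\le\|g_{j'}\|_W\le C\exp\Bigl(-c\sum_{j\le n<j'}|b_n|^2\Bigr)\cN_j .
\]
Therefore
\begin{equation}\label{eq:second}
 \cN_N\le C^{\#\cR+1}\exp\Bigl(-c\sum_{n\in\cZ}|b_n|^2\Bigr)\cN_0 .
\end{equation}
Multiply the power $s$ of \eqref{eq:second} by the power $1-s$ of \eqref{eq:first}, where $s>0$ is so small that $C^s(1-\eta)^{(1-s)/(2\ell)}<1$. Together with \eqref{eq:Ebound}, this gives $\cN_N\le Ce^{-c\,\cE(b)}\cN_0$, as required.

For \eqref{eq:uniform}, apply this to $(tb_0,\dots,tb_{N-1},0,\dots)$. Every denominator in $\cE$ is then at most $1+|t|^2/(1-\rho)$.
\qed

\section{Local limit laws for inner functions}
\label{sec:local}

We now deduce the remaining theorems. We write $b^N=(b_0,\dots,b_{N-1},0,\dots)$.

\subsection{Proof of Theorem~\ref{thm:LLT}}
We use the Fourier inversion method of Stone~\cite{Stone}. For later use, we include a weight $g\in W$ with $g\ge0$ and $\int g\,dm=1$, and prove that
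\begin{equation}\label{eq:weightedLLT}
 \int_{\{S_N\in w+r\Omega\}}g\,dm=\frac{r^2}{\pi\sigma_N^2}\Bigl(\area(\Omega)\,e^{-|w|^2/\sigma_N^2}+o(1)\Bigr),
\end{equation}
uniformly in the stated range.

Call a real integrable function $\chi$ on $\C$ \emph{band-limited} if
\[
 \chi(y)=\int_\C\widetilde\chi(t)\,e^{i\Ree(ty)}\,dA(t)
\]
for some continuous, compactly supported $\widetilde\chi$. Then $\int\chi\,dA=4\pi^2\widetilde\chi(0)$, and
\[
 \int g\,\chi\Bigl(\frac{S_N-w}r\Bigr)dm=r^2\int_\C\widetilde\chi(rt)\,e^{-i\Ree(tw)}\,\Phi(tb^N;g)\,dA(t).
\]
By \eqref{eq:uniform}, the region $|t|>1$ contributes $O(e^{-cB_N})$. If $\kappa<c/2$, this is $o(r^2/\sigma_N^2)$. In the region $|t|\le1$, substitute $t=s/\sigma_N$. Since $\|b^N\|_3/\sigma_N\le B_N^{1/3}/\sigma_N\to0$, Proposition~\ref{prop:small}(b) gives
\[
 \Phi(sb^N/\sigma_N;g)\to e^{-|s|^2/4}\qquad\text{for each fixed }s .
\]
By \eqref{eq:uniform} and \eqref{eq:variance}, the left side is $O(e^{-c|s|^2})$ in this region. Dominated convergence and the identity $\int e^{-|s|^2/4-i\Ree(sy)}\,dA(s)=4\pi e^{-|y|^2}$ now yield
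\[
 \int g\,\chi\Bigl(\frac{S_N-w}r\Bigr)dm=\frac{r^2}{\pi\sigma_N^2}\Bigl(e^{-|w|^2/\sigma_N^2}\int\chi\,dA+o(1)\Bigr),
\]
uniformly in $w$ and $r$.

It remains to find band-limited functions $\chi_-\le\mathbf 1_\Omega\le\chi_+$ with $\int(\chi_+-\chi_-)\,dA$ arbitrarily small. Since $\partial\Omega$ has zero area, this is possible with smooth compactly supported functions. Each of those is a limit of band-limited functions in the Schwartz topology. The approximation error is dominated by a small multiple of the band-limited function $\omega(\Ree y)\,\omega(\Imm y)$, where
\[
 \omega(x)=\frac{\sin^2x}{x^2}+\frac{\sin^2(x+1)}{(x+1)^2}\ge\frac c{1+x^2}.
\]
Adding or subtracting this multiple gives $\chi_\pm$, and \eqref{eq:weightedLLT} follows.
\qed

\subsection{Proof of Theorem~\ref{thm:approach}}
In this proof, constants may also depend on $\delta$. Put
\[
 E_k=\{|S_{N_k}-w|\le r_k\},\qquad E=\limsup_{k\to\infty}E_k,\qquad p_k=r_k^2/k .
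\]
Note that $\sigma_{N_k}^2$ is comparable to $k$. Replacing $r_k$ by $\min\{r_k,1\}$ does not affect the convergence of $\sum p_k$, and it suffices to treat this case.

If $\sum p_k<\infty$, we may increase $r_k$ to $\max\{r_k,1/\log(k+2)\}$ without losing convergence. Then Theorem~\ref{thm:LLT} gives $m(E_k)=O(p_k)$, and so $m(E)=0$.

Now suppose that $\sum p_k=\infty$. By the case just proved, the same replacement changes $E$ only by a null set. We may thus assume that $1/\log(k+2)\le r_k\le1$. Fix a smooth $g\ge0$ with $\int g\,dm=1$, and let $\mathbb P$ be the probability measure $g\,dm$. By \eqref{eq:weightedLLT},
\begin{equation}\label{eq:firstmoment}
 (c_0-o(1))\,p_k\le\mathbb P(E_k)\le(C_0+o(1))\,p_k .
\end{equation}
Here and below, $c_0,C_0,C_1>0$ do not depend on $g$, while the $o(\cdot)$ and $O(\cdot)$ terms may.

Fix a band-limited $\chi\ge\mathbf 1_{\overline\D}$, with $\widetilde\chi$ supported in $\{|t|\le R\}$. For $k,l\ge1$, we have $r_{k+l}\le r_l$. Hence
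\begin{align*}
 \mathbb P(E_k\cap E_{k+l})&\le\int g\,\chi\Bigl(\frac{S_{N_k}-w}{r_k}\Bigr)\chi\Bigl(\frac{S_{N_{k+l}}-w}{r_l}\Bigr)dm\\
 &\le\|\widetilde\chi\|_\infty^2\,r_k^2r_l^2\iint_{|y-t|\le R/r_k,\ |t|\le R/r_l}|\Phi(b^{y,t};g)|\,dA(y)\,dA(t).
\end{align*}
The sequence $b^{y,t}$ equals $yb_n$ for $n<N_k$, equals $tb_n$ for $N_k\le n<N_{k+l}$, and vanishes afterwards. We claim that, in the domain of integration,
\begin{equation}\label{eq:twoblocks}
 \cE(b^{y,t})\ge c\min\{|y|^2,1\}\,k+c\min\{|t|^2,1\}\,l-C .
\end{equation}
The indices $n<N_k$ contribute at least $c\min\{|y|^2,1\}k$. For $n\ge N_k$, the denominator of the $n$th term of $\cE$ is at most $1+C|t|^2+C\rho^{n-N_k}|y|^2$. If $|y|\le1$, this is at most $C(1+|t|^2)$, and the claim follows. If $|y|>1$, we use $|y|\le|t|+R\log(k+2)$. The same bound on the denominator then holds for all but $C\log(k+2)$ of the indices $n\ge N_k$. Omitting those indices costs at most $C\log(k+2)$, which is absorbed by half of the first term and the additive constant. This proves \eqref{eq:twoblocks}.

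By Theorem~\ref{thm:main} and \eqref{eq:twoblocks}, the part of the double integral where $|y|>1$ or $|t|>1$ is
\[
 O\Bigl(\frac{e^{-ck}\log^2(k+2)}{l}+\frac{e^{-cl}\log^2(l+2)}{k}\Bigr).
\]
In the part where $|y|,|t|\le1$, substitute $y=y'/\sqrt k$ and $t=t'/\sqrt l$. The integrand is then $O(e^{-c(|y'|^2+|t'|^2)})$. For fixed $y'$ and $t'$, we have $\|b^{y,t}\|_3\to0$ as $\min\{k,l\}\to\infty$. By Proposition~\ref{prop:small}(b) and \eqref{eq:variance}, the upper limit of the integrand is at most $e^{-c(|y'|^2+|t'|^2)}$, with no dependence on $g$. Fatou's lemma now gives
\[
 \mathbb P(E_k\cap E_{k+l})\le(C_1+\eps_{k,l})\,p_kp_l,
\]
where $\eps_{k,l}$ is bounded and tends to zero as $\min\{k,l\}\to\infty$. Since $\sum p_k=\infty$, it follows that
\[
 \sum_{j,k\le n}\mathbb P(E_j\cap E_k)\le(2C_1+o(1))\Bigl(\sum_{k\le n}p_k\Bigr)^2 .
\]
The lemma of Kochen and Stone~\cite{KS} states that, when $\sum\mathbb P(E_k)=\infty$,
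\[
 \mathbb P(E)\ge\limsup_{n\to\infty}\frac{\bigl(\sum_{k\le n}\mathbb P(E_k)\bigr)^2}{\sum_{j,k\le n}\mathbb P(E_j\cap E_k)} .
\]
With \eqref{eq:firstmoment}, we obtain $\int_Eg\,dm\ge c_0^2/(2C_1)$. Taking for $g$ an arbitrary Poisson kernel, we see that the harmonic extension of $\mathbf 1_E$ is bounded below by a positive constant. Hence $m(E)=1$.
\qed

\begin{proof}[Proof of Corollary~\ref{cor:approach}]
Normalize so that $|b_n|\le1$. For (a), apply Theorem~\ref{thm:approach} with $r_k=r$, for all rational $r>0$ and all $w$ in a countable dense set. For (b), take $N_k=k$. For large $k$, let $r_k$ be an arbitrary constant multiple of $(\log k\,\log\log k)^{-1/2}$ or of $(\log k\,(\log\log k)^{1+\eps})^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BE}}
We may assume that $u=1$, $b=b^N$ and $\sigma_N^2=2$. Then $B_N$ is comparable to $1$. Put $\Delta=\|b\|_3^3$. The characteristic function of $\Ree S_N$ is $t\mapsto\Phi(tb;1)$, $t\in\R$. For $x\ge0$, we have $1/(1+x)\ge1-\sqrt x$. Together with the inequalities of H\"older and Young, this gives
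\[
 \cE(tb)\ge t^2B_N-|t|^3\sum_{j\le n}\rho^{(n-j)/2}|b_n|^2|b_j|\ge t^2B_N-C|t|^3\Delta .
\]
Thus there is $c_1>0$ such that $\cE(tb)\ge ct^2$ for $|t|\le U:=c_1/\Delta$. In this range,
\[
 \bigl|\Phi(tb;1)-e^{-t^2/2}\bigr|\le C\Delta|t|^3e^{-ct^2}.
\]
Indeed, this follows from Proposition~\ref{prop:small}(b) if $\Delta|t|^3\le\eps_0^3$, and from Theorem~\ref{thm:main} otherwise. Esseen's smoothing inequality~\cite[Section~XVI.3]{Feller} bounds the supremum in the theorem by
\[
 C\int_{-U}^U\bigl|\Phi(tb;1)-e^{-t^2/2}\bigr|\,\frac{dt}{|t|}+\frac CU\le C\Delta .
\]
This is the required bound.
\qed

\subsection{Proof of Theorem~\ref{thm:density}}
Put $R_n=\sum_{j\ge n}|b_j|^2$. Suppose that $|b_n|^2\le\gamma R_n$ for all $n\ge n_0$, where $0<\gamma\le1-\sqrt\rho$. Then $R_{n+1}\ge\sqrt\rho\,R_n$ for $n\ge n_0$. Hence
\[
 \sum_{j=n_0}^n\rho^{n-j}|b_j|^2\le\gamma\sum_{j=n_0}^n\rho^{(n-j)/2}R_n\le\frac{\gamma R_n}{1-\sqrt\rho}.
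\]
The indices $j<n_0$ contribute $O(\rho^n)=o(R_n)$. So there is $n_1\ge n_0$ such that
\[
 \sum_{j=0}^n\rho^{n-j}|b_j|^2\le D\gamma R_{n+1}\qquad\text{for }n\ge n_1,
\]
where $D$ depends only on $\rho$. For $t\in\C$, it follows that
\[
 \cE(tb)\ge\sum_{n\ge n_1}\frac{|t|^2(R_n-R_{n+1})}{1+D\gamma|t|^2R_{n+1}}
 \ge\int_0^{R_{n_1}}\frac{|t|^2\,dx}{1+D\gamma|t|^2x}
 =\frac{\log(1+D\gamma|t|^2R_{n_1})}{D\gamma}.
\]
By Theorem~\ref{thm:main}, the characteristic function of $S^{(b)}$ satisfies
\[
 |\Phi(tb;1)|=O\bigl(|t|^{-2c/(D\gamma)}\bigr)\qquad\text{as }|t|\to\infty .
\]
Choose $\gamma=\gamma_k\le1-\sqrt\rho$ so that $2c/(D\gamma_k)>k+2$. Then $(1+|t|)^k\,\Phi(tb;1)$ is integrable on $\C$, and Fourier inversion gives a density of class $C^k$. A continuous probability density is positive on some disc, and this disc lies in the essential range of $S^{(b)}$.
\qed

\end{document}
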